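\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Sym}{Sym}

\title{Operator Cohomology, Backgrounds and Interactions\\ of Singletons of Arbitrary Spin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The higher symmetries of a free field form the ghost number zero part of the operator cohomology of its BRST charge. We compute this cohomology in all ghost numbers, for singletons of any integer or half-integer spin $s$ in any even dimension $d\geq4$. It is concentrated in degrees $0$, $1$ and $d/2-1$. Degree zero is generated by the conformal algebra. Degree one, which classifies background couplings, is an explicit multiplet of conformal fields of spin at least $2s$. In $d=4$ only, it also contains half-flat conformal fields of spins $1,\ldots,2s-1$. Every such coupling extends to all orders. For $d\geq6$ we also determine all formal nonlinear deformations of the field equations of any finite set of singletons.
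\end{abstract}

\section{Introduction}

Singletons are the unitary representations of the conformal algebra that describe free massless fields \cite{FF,Siegel}. In even dimension $d$ there is one for each spin $s=0,\frac12,1,\ldots$ and each chirality. Their higher symmetries, i.e.\ the linear differential operators preserving the field equations, form higher-spin algebras. These were classified by Eastwood \cite{Eastwood} for $s=0$ and by Pohjanpelto and Anco \cite{PA} for $d=4$. Bekaert and Grigoriev \cite{BG} treated all integer spins in any even dimension, by identifying symmetries with the ghost number zero operator cohomology of a first-quantized BRST charge. They constructed a subalgebra of symmetries and argued, without a rigorous proof (see also \cite{Bekaert}), that it is the whole algebra.

Ghost number zero is only one part of this cohomology. Ghost number one classifies the first-order couplings to background fields, and ghost number two contains their obstructions. For the scalar singleton the backgrounds form the conformal higher-spin multiplet of Segal \cite{Segal} (see \cite{Grigoriev} for the BRST form and \cite{GS} for the spinor). For higher spins we know of results only for particular backgrounds, such as the Buchdahl conditions \cite{Buchdahl,PR}. The difficulty is the one already met in \cite{BG}: the constraints of a spinning singleton are not independent, so that their Koszul differential cannot be assumed acyclic.

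In this work we compute the operator cohomology in every ghost number, between any two singletons, bosonic or fermionic. In place of the Koszul differential we use the Bernstein--Gelfand--Gelfand (BGG) complex of a finite-dimensional module $F$, cut in the middle. One half is the BRST complex of the singleton, and the other half is the formal adjoint of the BRST complex of a second singleton. This gives a long exact sequence whose other terms can all be evaluated.

The outcome for one singleton is Theorem~\ref{th1}. Its degree zero part is the completeness statement proposed in \cite{BG}, which we need in order to determine degree one. The main new content is in positive degree. The backgrounds of a spin-$s$ singleton are mixed-symmetry conformal fields of spin at least $2s$, each occurring once. In $d=4$ there are in addition half-flat backgrounds of spins $1,\ldots,2s-1$, which extends the Buchdahl conditions to backgrounds of every spin. No coupling is obstructed. The only other cohomology lies in degree $d/2-1$ and is parametrized by on-shell singleton fields.

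The same sequence applies to interactions. Theorem~\ref{th2} shows that for $d\geq6$ every consistent formal deformation of the field equations has a single normal form, in which an opposite-chirality field is prescribed as an arbitrary local function of the fields. For chiral forms, equations of this kind are familiar \cite{AEM}, and Lagrangian deformations were classified in \cite{BHS}. Here the spins are arbitrary and no Lagrangian is assumed. On the other hand, we work with gauge invariant field strengths, the deformations are formal power series, and nothing is claimed about causality or reality conditions.

Several ingredients are known. The link between BGG resolutions and conformal equations is developed in \cite{STV}. The first half of our complex is the chiral potential description of massless fields \cite{EPW,Basile}. The tensor product of two singletons was decomposed by Dolan \cite{Dolan}. The use of characteristic cohomology in deformation problems follows \cite{BBH}.

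\section{Singletons in terms of conformal modules}

\subsection{Conformal fields}

Let $d=2n\geq4$, let $\g=\oo(d+2,\CC)$ be the conformal algebra, and let $S=\CC[P_a]$ be the enveloping algebra of translations. All fields are complex. Tensor products are taken over $\CC$, with $P_a$ acting by the Leibniz rule. We fix a convex open subset $U$ of Minkowski space and put $\cO=C^\infty(U)$, on which $S$ acts by derivatives.

We write $[\mu]$ for the irreducible finite-dimensional module of $\oo(d-2)$, $\oo(d)$ or $\g$ with highest weight $\mu$, according to whether $\mu$ has $n-1$, $n$ or $n+1$ entries. The symbol $s^k$ stands for $k$ entries equal to $s$. For $\g$ the first entry is the dilatation weight, $P_a$ having weight one. Thus the translation invariant vectors of the $\g$-module $[\mu_0,\mu]$ form the Lorentz module $[\mu]$, of weight $\mu_0$.

The components of a primary field and their derivatives span a generalized Verma module $\cV(\Delta;\mu)=S\otimes[\mu]$. Its irreducible quotient is denoted by $\cL(\Delta;\mu)$. A homomorphism of generalized Verma modules is a conformally invariant differential operator going in the opposite direction. Taking formal adjoints reverses the arrows and replaces $\cV(\Delta;\mu)$ by $\cV(\Delta;\mu)^t=\cV(d-\Delta;\mu^*)$, where $[\mu^*]=[\mu]^*$. A quotient $M$ of $\cV(\Delta;\mu)$ defines a system of equations, whose smooth solutions form the space $\Sol(M)=\Hom_S(M,\cO)$.

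We use the following published results.

(A) Every irreducible finite-dimensional $\g$-module $G$ has a resolution $B_\bullet$ of length $2n$ \cite{Lepowsky}. Here $B_j$ is one generalized Verma module for $j\neq n$, the middle term $B_n=B_n^+\oplus B_n^-$ is a sum of two, and all arrows are nonzero. If $X$ is $B_n^\pm$, or $B_j$ with $j>n$, then the tail $0\to B_{2n}\to\cdots\to X$ resolves the irreducible quotient of $X$. These quotients are standard Kostant modules in the sense of \cite[Sections 3 and 4]{BH}.

(B) The module $\cV(\Delta;\mu)$ is irreducible if $\Delta>\mu_1+d-2$, and also if $\Delta=\mu_1+d-2$ and $\mu_1=|\mu_2|$ \cite{EHW,Dolan}. For $\ell>|\lambda_1|$, conserved currents are described by the exact sequence
\begin{equation}\label{current}
0\to\cV(\ell+d-1;\ell-1,\lambda)\to\cV(\ell+d-2;\ell,\lambda)\to\cL(\ell+d-2;\ell,\lambda)\to0 .
\end{equation}
This is the tail of length one in (A) for $G=[\ell-1,\ell-1,\lambda]$, up to the sign of the last entry.

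(C) On the quadric $Q=\{p^2=0\}\subset\mathbb P^{d-1}$ there is an irreducible homogeneous bundle $\cQ(\ell,\lambda)$ for each $\oo(d-2)$-module $[\lambda]$ and each $\ell\in\lambda_1+\mathbb Z$. Its space of sections is $[\ell,\lambda]$ if $\ell\geq|\lambda_1|$, and zero otherwise. Its Euler characteristic is the value $\chi(\ell,\lambda)$ of Weyl's character formula \cite{Bott}. Under tensor products the labels $\ell$ add and the modules $[\lambda]$ are tensored. The notation extends additively to reducible $\oo(d-2)$-modules.

\subsection{Singleton of arbitrary spin}

The singleton of spin $s$ is the unitary module
\[
N=\cL(s+n-1;s^{n-1},\pm s).
\]
Its lowest component is $E=[s^{n-1},\pm s]$ and its helicity is $Y=[s^{n-2},\pm s]$. Its component of level $k$ is $[s+k,s^{n-2},\pm s]$ \cite{Siegel,Dolan}, so that as an $S$-module
\begin{equation}\label{sections}
N=\bigoplus_\ell H^0\big(Q,\cQ(\ell,Y)\big).
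\end{equation}
We write formulas for the upper sign. The other chirality follows by a reflection.

For $s\geq1$ put $t=s-1$, and let $G$ be the finite-dimensional module whose lowest component has dimension $-t$ and type $[t^{n-1},-t]$. Its resolution is
\begin{equation}\label{bgg}
\begin{aligned}
B_j&=\cV(j-t;\,s^j,t^{n-j-1},-t),\qquad 0\leq j<n,\\
B_n^-&=\cV(n-t;\,s^{n-1},-s),\qquad B_n^+=\cV(n+t;\,s^n),\\
B_{n+j}&=\cV(n+t+j;\,s^{n-j},t^j),\qquad 1\leq j\leq n .
\end{aligned}
\end{equation}
By (A), the modules $K_0=B_n^+$ and $K_j=B_{n+j}$ form a free resolution $K_\bullet$ of $N$. For $s=0,\frac12$ the resolution $K_\bullet$ has two terms, and its arrow is the wave operator or the Weyl operator.

Let $\cD_j$ be the differential operator defined by $K_{j+1}\to K_j$. Then $\cD\phi=0$, with $\cD=\cD_0$, is the field equation, and $\cD_1\cD=0$ lists its Noether identities. We give the fields of type $K_j$ ghost number $j$ and set
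\[
\Omega=\textstyle\sum_j\cD_j ,\qquad \Omega^2=0 .
\]
This BRST operator is proper in the sense required in \cite{BG}: it accounts for all relations among the constraints. Any two free resolutions are homotopy equivalent, so the choice of resolution does not affect the cohomology computed below.

\subsection{Tensor products}

Let $\Lambda_m(r)$ be the set of $m$-tuples $\lambda=(a_1,a_1,a_2,a_2,\ldots)$ of integers with $2r\geq a_1\geq a_2\geq\cdots\geq0$, ending with a zero if $m$ is odd. For $\oo(2m)$ one has
\begin{equation}\label{end}
\End[r^m]=\bigoplus_{\lambda\in\Lambda_m(r)}[\lambda].
\end{equation}
This is known \cite{Okada}, but we need the highest weight vectors, so we give a proof.

Let $J_{ij}$ be the root vectors of weights $\epsilon_i+\epsilon_j$. They commute and span the $\mathfrak{gl}(m)$-module $\wedge^2\CC^m$. The polynomials in the $J_{ij}$ form a multiplicity-free module. Its highest weight vectors $\pi_\lambda$, with $\lambda=(a_1,a_1,a_2,a_2,\ldots)$, are the products of leading principal Pfaffians of $(J_{ij})$, and $\pi_\lambda$ has $a_1$ factors \cite{Howe}.

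The module $Z=[r^m]^*$ is generated under the $J_{ij}$ by an $\mathfrak{sl}(m)$-invariant vector $v$ of weight $(-r,\ldots,-r)$. For any finite-dimensional $X$, a highest weight vector of weight $\mu$ in $\Hom(Z,X)$ is therefore determined by the image of $v$. This image is a $\mathfrak{gl}(m)$-highest vector of weight $\mu-(r^m)$ in $X$. For $X=Z$, which is a quotient of $\Sym(\wedge^2\CC^m)\otimes\det^{-r}$, it follows that $\mu$ has the form $(a_1,a_1,\ldots)$ and occurs at most once. Also $a_1\leq2r$, because the weights of $Z$ have entries at most $r$.

Conversely, realize $v$ as the $2r$-th tensor power of the vacuum of the spinor module $\wedge\CC^m$, on which $J_{ij}=\theta_i\theta_j$. For an antisymmetric matrix $A$,
\[
\exp\Big(\sum_{i<j}A_{ij}J_{ij}\Big)v=\Big(\sum_I\mathrm{Pf}(A_I)\,\theta_I\Big)^{\otimes2r}.
\]
If $a_1\leq2r$, the polynomial $\pi_\lambda(A)$ is thus a component of this vector. The same component of $\pi_\lambda(J)v$ equals $\pi_\lambda(\partial_A)\pi_\lambda(A)$, which is positive. Hence
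\begin{equation}\label{pf}
\pi_\lambda\ \text{acts nontrivially on}\ [r^m]^*\quad\text{for all }\lambda\in\Lambda_m(r),
\end{equation}
and \eqref{end} follows.

Now take $X=[r^{m-1},-r]^*$, which is a quotient of $\Sym(\wedge^2\CC^m)\otimes\Sym^{2r}\CC^m\otimes\det^{-r}$. By Pieri's rule its $\mathfrak{gl}(m)$-highest weights have first entry at least $r$. Therefore
\begin{equation}\label{top}
\text{every constituent }[\mu]\text{ of }[r^m]\otimes[r^{m-1},-r]^*\text{ has }\mu_1=2r .
\end{equation}

We also need the Flato--Fronsdal theorem for two singletons \cite{Dolan}, in the following form. With $\sigma=s_1+s_2$, and counting multiplicities,
\begin{equation}\label{ff}
N_1\otimes N_2=\bigoplus_{\substack{[\mu]\subset E_1\otimes E_2\\ \mu_1<\sigma}}\cV(\sigma+d-2;\mu)\ \oplus\bigoplus_{[\lambda]\subset Y_1\otimes Y_2}\ \bigoplus_{\ell-\sigma=0,1,\ldots}\cL(\ell+d-2;\ell,\lambda).
\end{equation}
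Here is a short derivation. The product is unitary, hence completely reducible, so it suffices to compare characters. Divide both characters by that of $S$ and let $c_k$ be the coefficient at level $k$ on the left. Then $c_0$ is the character of $E_1\otimes E_2$. Its constituents with $\mu_1=\sigma$ are the $[\sigma,\lambda]$ with $[\lambda]\subset Y_1\otimes Y_2$, so the two sides agree at level zero.

The resolution of $N_1$ has generators at levels at most $n$. The character of level $m$ of $N_2$ equals $\chi(s_2+m,Y_2)$ for all $m\geq1-n$, since the weight is singular for $1-n\leq m\leq-1$. So for $k\geq1$, $c_k$ is the Euler characteristic on $Q$ of the resolution of $N_1$ tensored with $\cQ(s_2+k,Y_2)$. Since $Q$ is a divisor of degree two, this resolution restricted to $Q$ has homology $\cQ(s_1,Y_1)$ in degree zero and $\cQ(s_1-2,Y_1)$ in degree one. Thus
\[
c_k=\sum_{[\lambda]\subset Y_1\otimes Y_2}\big(\chi(\sigma+k,\lambda)-\chi(\sigma+k-2,\lambda)\big),\qquad k\geq1 .
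\]
By (B), and because $\chi(\sigma-1,\lambda)=0$ when $|\lambda_1|=\sigma$, the right side of \eqref{ff} has the same coefficients.

\section{Formulation in terms of characteristic cohomology}

\subsection{The general method: cutting the BGG complex}

Let $N,N'$ be singletons, with primes marking the objects attached to $N'$. Consider differential operators $A$ of finite order, with coefficients in $\cO$, from the BRST complex of $N'$ to that of $N$. The operator cohomology $H^i(N,N')$ is the cohomology of
\[
A\mapsto\Omega A-(-1)^{\mathrm{gh}A}A\,\Omega' .
\]
An operator from fields of type $K_b'$ to fields of type $K_a$ is an element of $\Hom_S(K_a,K'_b\otimes\cO)$. The complex $K'_\bullet\otimes\cO$ resolves $N'\otimes\cO$, and $K_\bullet$ is a bounded free resolution of $N$. Hence
\begin{equation}\label{ext}
H^i(N,N')=\Ext^i_S(N,N'\otimes\cO).
\end{equation}
In particular $H^0$ consists of the operators that map solutions to solutions, modulo those that vanish on solutions. There is no difference here between formal and actual vanishing, since every finite on-shell jet is realized by a polynomial solution.

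For an $S$-module $W$, put $T_i(W)=\Tor_i^S(\CC,W)$. This is the cohomology of $dx^aP_a$ on $W$-valued forms of degree $d-i$. When $W$ consists of on-shell local functions, $T_0$ is the space of local functionals and $T_1$ that of conserved currents, modulo trivial ones. We use three elementary properties.
\begin{enumerate}
\item The tensor product of a free $S$-module with any module is free. So $T_\bullet(M\otimes W)$ can be computed from any free resolution of $M$. Integration by parts gives $T_0(\cV(\Delta;\mu)\otimes W)=[\mu]\otimes W$, and $\Hom_S(X_\bullet,W)=T_0(X_\bullet^t\otimes W)$ for complexes of generalized Verma modules.
\item By the Poincar\'e lemma, $T_d(\cO)=\CC$ and $T_i(\cO)=0$ for $i\neq d$.
\item If $F$ is a finite-dimensional $\g$-module, then $T_i(F\otimes W\otimes\cO)=F\otimes T_i(W\otimes\cO)$. Indeed, the polynomial matrix $\exp(-x^aP_a)$ trivializes the action on $F$.
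\end{enumerate}

Let $s\geq1$. The terms $B_n^-\to B_{n-1}\to\cdots\to B_0$ form a subcomplex $B_\bullet^-$ of \eqref{bgg}, and the quotient is $K_\bullet$ shifted by $n$. The adjoint of $B^-_\bullet$ has the same terms as the resolution of the spin-$s$ singleton $N^\vee$ with
\[
E^\vee=[s^{n-1},-s]^*,\qquad Y^\vee=Y^* .
\]
All its arrows are nonzero and of first order, so Lorentz invariance fixes them up to scale. Thus $(B^-_\bullet)^t$ is that resolution. Note that $N^{\vee\vee}=N$.

Since $G$ is finite-dimensional, $\Ext_S^i(G,S)$ vanishes for $i\neq d$, and $B_\bullet^t$ resolves $F=G^*$. Its terms are those of \eqref{bgg} for $N^\vee$, so the module playing the role of $F$ for $N^\vee$ is $F^*$.

Now apply $\Hom_S(-,W)$ to the short exact sequence formed by $B^-_\bullet$, $B_\bullet$ and $K_\bullet$. In degree $p$, the first two complexes give the cohomology $T_{n-p}(N^\vee\otimes W)$ and $T_{d-p}(F\otimes W)$. We obtain, for every $S$-module $W$, the long exact sequence
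\begin{equation}\label{les}
\begin{aligned}
\cdots\to T_{n+1-i}(F\otimes W)\to T_{1-i}(N^\vee\otimes W)&\to\Ext^i_S(N,W)\\
&\to T_{n-i}(F\otimes W)\to T_{-i}(N^\vee\otimes W)\to\cdots
\end{aligned}
\end{equation}

Let $\cB$ be the differential operator of order $2s-1$ defined by $B_{n+1}\to B_n^-$. It satisfies
\begin{equation}\label{noether}
\cD_1\cB=0 .
\end{equation}
Let $\cM\in\Hom_S(B_n^-,W)$, and let $\psi$ be the field of $N^\vee$. The connecting map $T_0(N^\vee\otimes W)\to\Ext^1_S(N,W)$ sends the functional $\int\psi\cdot\cM$ to the class of $\cB\cM$.

For $s=0,\frac12$ the adjoint of $K_\bullet$ is itself the resolution of $N^\vee$. Then \eqref{les} and \eqref{noether} hold with $F=0$, $B_n^-=K_1$, $\cB=1$ and $\cD_1=0$.

Finally, let $W=\cO$ or $W=N'\otimes\cO$. Each complex used above is built from forms with values in a lowest weight $\g$-module, or a product of such, with the standard flat conformal connection. The conformal algebra acts on these forms functorially in the module. So in these cases \eqref{les} is a sequence of $\g$-modules.

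\subsection{An example: scalar singleton and chiral forms}

For $s=0$, \eqref{les} identifies $H^0(N,N)$ with bilinear conserved currents and $H^1(N,N)$ with bilinear functionals. By \eqref{ff}, these are the conformal Killing tensors of \cite{Eastwood} and the sources of \cite{Segal}.

For $s=1$, the complex \eqref{bgg} is the de Rham complex and $F=\CC$. The operators $\cD$ and $\cB$ are the exterior derivative on $n$-forms of the two chiralities. The equation $\cD\phi=\cB\cM$ says that $\phi-\cM$ is closed. It prescribes the anti-self-dual part of a closed form.

\subsection{General case: two singletons of arbitrary spins}

For $i=1-j$ with $j\geq2$, the neighbouring Ext groups in \eqref{les} vanish. So
\begin{equation}\label{shift}
T_j(N^\vee\otimes W)\cong T_{n+j}(F\otimes W),\qquad j\geq2 .
\end{equation}
Every singleton $N_2$ has a free resolution of length at most $n$. The right side therefore vanishes whenever $W$ has a tensor factor $N_2$. This gives, for any two singletons and any $S$-module $W$,
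\begin{equation}\label{two}
T_j(N_1\otimes N_2\otimes W)=0,\qquad j\geq2 .
\end{equation}

For a single singleton one finds
\begin{equation}\label{one}
T_j(N\otimes\cO)=
\begin{cases}
\Sol(N^\vee),&j=1,\\
F^*,&j=n,\\
0,&\text{otherwise.}
\end{cases}
\end{equation}
To see this, exchange $N$ and $N^\vee$ in \eqref{les} and take $W=\cO$. The cases $j\geq2$ are \eqref{shift}, by properties 2 and 3. The case $j=1$ is the segment $i=0$, in which $T_{n+1}(F^*\otimes\cO)$ and $T_n(F^*\otimes\cO)$ vanish because $n+1<d$. The case $j=0$ holds because $P^2$ annihilates $N$, while $\Box$ is surjective on $\cO$ for convex $U$ \cite[Section 10.6]{Hormander}.

Now take $W=N'\otimes\cO$ in \eqref{les}, and put $M=N^\vee\otimes N'\otimes\cO$. By property 3 and \eqref{one}, for $i\geq2$ we get
\begin{equation}\label{high}
H^i(N,N')=
\begin{cases}
F\otimes\Sol(N'^\vee),&i=n-1,\\
0,&\text{otherwise.}
\end{cases}
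\end{equation}
In low degrees we get the exact sequence
\begin{equation}\label{low}
0\to T_1(M)\to H^0(N,N')\to F\otimes F'^*\xrightarrow{\ \delta\ }T_0(M)\to H^1(N,N')\to R\to0,
\end{equation}
where $R=F\otimes\Sol(N'^\vee)$ if $d=4$, and $R=0$ if $d\geq6$.

The groups $T_i(M)$ are read off from \eqref{ff} and \eqref{current}. Let $\cH(\ell,\lambda)$ be the space of smooth fields $h$ with values in $[\ell,\lambda]$ and of dimension $2-\ell$. If $\ell>|\lambda_1|$, they are taken modulo the gauge transformations $h\to h+\Pi\,\partial\varepsilon$, where $\varepsilon$ takes values in $[\ell-1,\lambda]$ and $\Pi$ projects onto $[\ell,\lambda]$. With $\sigma=s+s'$,
\begin{equation}\label{sources}
T_0(M)=\bigoplus_{\substack{[\mu]\subset E^\vee\otimes E'\\ \mu_1<\sigma}}[\mu]\otimes\cO\ \oplus\bigoplus_{[\lambda]\subset Y^*\otimes Y'}\ \bigoplus_{\ell\geq\sigma}\cH(\ell,\lambda).
\end{equation}
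The group $T_1(M)$ is the sum of the kernels of these gauge transformations. By (B), each gauge transformation is the first operator of a BGG complex. By properties 2 and 3, its kernel is a finite-dimensional irreducible $\g$-module with first label $\ell-1$. Hence
\begin{equation}\label{killing}
T_1(M)\text{ is a sum of finite-dimensional modules with first label}\geq\sigma-1 .
\end{equation}

\section{Higher symmetries and backgrounds}

\subsection{Higher symmetries as Pfaffians}

By \eqref{low} and \eqref{killing}, $H^0(N,N')$ is an extension of a finite-dimensional module by a locally finite one. As $\mathcal U(\g)$ is Noetherian, it is locally finite, and so it is a direct sum of finite-dimensional modules. Such a sum is determined by its translation invariant vectors.

These vectors are the operators with constant coefficients, which form $\Hom_S(N,N')$. By \eqref{sections}, those of dilatation weight $k$ are the sections of $\cQ(k,Y^*\otimes Y')$. Therefore (C) gives
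\begin{equation}\label{h0}
H^0(N,N')=\bigoplus_{[\lambda]\subset Y^*\otimes Y'}\ \bigoplus_{k-|\lambda_1|=0,1,\ldots}[k,k,\lambda].
\end{equation}
The weights of $F\otimes F'^*$ have first entry at most $\sigma-2$. Comparing with \eqref{killing}, we see that
\begin{equation}\label{ker}
\ker\delta\ \text{is the part of \eqref{h0} with}\ k\leq\sigma-2 .
\end{equation}
Formulas \eqref{high}--\eqref{sources}, \eqref{h0} and \eqref{ker} describe the operator cohomology for every pair of singletons. By additivity they also cover the reducible singletons of \cite{BG}, which contain both chiralities.

From now on $N'=N$ and $\Lambda=\Lambda_{n-1}(s)$. By \eqref{end}, the sum in \eqref{h0} runs once over each $\lambda\in\Lambda$. For $s\geq1$, the weights $(k,k,\lambda)$ with $k\leq2s-2$ are exactly the elements of $\Lambda_{n+1}(s-1)$. Applying \eqref{end} to $\g$ gives $\dim\ker\delta=\dim\End F$. Hence
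\begin{equation}\label{delta}
\delta=0\qquad\text{for }N'=N .
\end{equation}
This is trivially true for $s<1$ as well.

Let us show that every summand of \eqref{h0} comes from $\mathcal U(\g)$. Label the commuting root vectors $J_{ij}$ of $\g$ by $0\leq i<j\leq n$. Then $J_{0j}=P_j$ are translations along $n$ mutually orthogonal null directions. For $i,j\geq1$, the Lorentz generators act on fields as
\[
J_{ij}=x_iP_j-x_jP_i+\Sigma_{ij},
\]
where $\Sigma_{ij}$ is the spin part. All of $x_i$, $P_j$, $\Sigma_{ij}$ commute with each other. The leading Pfaffian of size $2r$ is a component of $P\wedge J^{\wedge(r-1)}$. The orbital part drops out of it, since $P\wedge x\wedge P=0$.

Take a complex plane wave solution on which $P_1=1$ and the other weight components of $P$ vanish. By \eqref{sections}, its polarizations form the module $Y^*\subset E^*$, which is preserved by the $\Sigma_{ij}$ with $i,j\geq2$. On this wave, the Pfaffian of size $2r$ acts as the Pfaffian of $(\Sigma_{ij})_{2\leq i,j\leq2r-1}$, up to a nonzero factor. So $\pi_{(k,k,\lambda)}\in\mathcal U(\g)$ acts as a nonzero multiple of $\pi_\lambda$ on $Y^*$, which is nonzero by \eqref{pf}. It is a highest weight vector of weight $(k,k,\lambda)$. Since \eqref{h0} is multiplicity-free, $\mathcal U(\g)\to H^0(N,N)$ is onto.

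\subsection{Classification of backgrounds}

By \eqref{top}, the first sum in \eqref{sources} is empty for $N'=N$. Together with \eqref{delta}, this reduces \eqref{low} to
\begin{equation}\label{h1}
0\to\bigoplus_{\lambda\in\Lambda}\ \bigoplus_{\ell\geq2s}\cH(\ell,\lambda)\to H^1(N,N)\to R\to0 .
\end{equation}
The coupling to a field $h\in\cH(\ell,\lambda)$ is obtained as follows. Let $j(\psi,\phi)$ be the bilinear primary of type $(\ell,\lambda)$. Integrate by parts to write $\int h\cdot j=\int\psi\cdot\cM_h\phi$, where $\cM_h$ is a differential operator. The deformed equation is
\begin{equation}\label{linear}
\cD\phi=g\,\cB\cM_h\phi .
\end{equation}
Extend $\cB\cM_h$ by zero to fields of nonzero ghost number. By \eqref{noether}, $\Omega-g\,\cB\cM_h$ is then exactly nilpotent, and the product of any two such operators is zero. For $d\geq6$ these are all the classes of $H^1$.

It remains to identify $R$ for $d=4$ and $s\geq1$. In this case
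\[
R=F\otimes\Sol(N^\vee)=\Sol(G\otimes N^\vee).
\]
Put $r=2s-1$. The lowest component of $G\otimes N^\vee$ has dimension $2$ and Lorentz content
\[
[t,-t]\otimes[s,-s]=\bigoplus_{j=1}^{r}[j,-j].
\]
So each $\cL(2;j,-j)$ with $1\leq j\leq r$ is a composition factor. By (A), applied to $[j-1,j-1,0]$, this module has the resolution
\[
0\to\cV(j+3;j-1,0)\to\cV(j+2;j,0)\to\cV(2;j,-j).
\]
The module $G$ is $\Sym^{r-1}\CC^4$, and its level $a$ has dimension $(a+1)(r-a)$. After removing the common factor $q^2(1-q)^{-4}$, the equality of the Hilbert series of $G\otimes N^\vee$ and of $\bigoplus_j\cL(2;j,-j)$ reads
\[
\big(r+2-2(r+1)q+rq^2\big)\sum_{a=0}^{r-1}(a+1)(r-a)q^a=\sum_{j=1}^r\big(2j+1-(j+1)^2q^j+j^2q^{j+1}\big).
\]
It holds because both sides equal $r(r+2)-4\sum_{a=1}^raq^a+r^2q^{r+1}$. So there are no other composition factors.

The quadratic Casimir equals $2(j-1)(j+2)$ on $\cL(2;j,-j)$, and $2(\ell-1)(\ell+2)$ on $\cH(\ell,0)$. These values are all distinct for $1\leq j<2s\leq\ell$. Therefore $G\otimes N^\vee$ is the direct sum of its factors, and \eqref{h1} splits.

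The BGG complex of $[j-1,j-1,0]$ is exact on $U$ in positive degree. Hence $\Sol(\cL(2;j,-j))$ is the space of Weyl curvatures of half-flat conformal spin-$j$ gauge fields. For these fields, the curvature with the same chirality as $\phi$ vanishes.

Finally, \eqref{high} gives $H^2=0$ for $d=4$. The obstructions to extending a nilpotent deformation of $\Omega$ order by order lie in $H^2$, so there are none. For $d\geq6$, a product of two classes of positive degree has degree $2$, $n$ or $2n-2$. We saw that $H^1\cdot H^1=0$, and $H^n=H^{2n-2}=0$ by \eqref{high}. We have proved the following.

\begin{theorem}\label{th1}
Let $N$ be the singleton of spin $s\in\{0,\frac12,1,\ldots\}$ and positive chirality in dimension $d=2n\geq4$. Let $\Lambda=\Lambda_{n-1}(s)$ and $H^i=H^i(N,N)$.

(i) The algebra $H^0$ is generated by $\g$, and
\[
H^0=\bigoplus_{\lambda\in\Lambda}\ \bigoplus_{k\geq\lambda_1}[k,k,\lambda].
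\]

(ii) For $d\geq6$,
\[
H^1=\bigoplus_{\lambda\in\Lambda}\ \bigoplus_{\ell\geq2s}\cH(\ell,\lambda),\qquad H^{n-1}=F\otimes\Sol(N^\vee).
\]

(iii) For $d=4$,
\[
H^1=\bigoplus_{\ell\geq2s}\cH(\ell,0)\ \oplus\bigoplus_{1\leq j\leq2s-1}\Sol\big(\cL(2;j,-j)\big).
\]

(iv) All other $H^i$ vanish, and so do all products of classes of positive degree. Every class in $H^1$ extends to a nilpotent deformation of $\Omega$ to all orders. For $d\geq6$ the first-order deformation \eqref{linear} is already exact.
\end{theorem}

The terms $j=1,2$ in (iii) agree with the Buchdahl conditions \cite{PR}. An electromagnetic background must be half-flat as soon as $s\geq1$, and a gravitational one as soon as $s\geq\frac32$. The theorem shows that a conformal spin-$j$ field enters the spectrum as an unconstrained field exactly when $j\geq2s$, and as a half-flat one otherwise. For $d\geq6$ there is no analogue of the half-flat sector, and the spectrum contains no field of spin below $2s$.

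\section{Interactions}

Let $\phi$ now denote a finite collection of singletons of any spins and chiralities, each commuting or anticommuting. The symbols $N$, $F$, $\cD$, $\cB$ stand for the corresponding direct sums. Let $\cA$ be the algebra of polynomials in $\phi$ and its derivatives, with coefficients in $\cO$. Let $I$ be the ideal generated by $\cD\phi$ and its derivatives, so that $\cA/I=\Sym(N)\otimes\cO$, with graded symmetric powers.

A formal deformation of the field equations is a series
\[
\cE=\cD\phi+g\,\cE_1+g^2\cE_2+\cdots,
\]
where the $\cE_k$ have components in $\cA$ and the same Grassmann parity as $\cD\phi$. Let $I_g\subset\cA[[g]]$ be the ideal of $g$-adically convergent combinations of $\cE$ and its total derivatives. We call $\cE$ \emph{consistent} if $ga\in I_g$ implies $a\in I_g$. This says that the deformation creates no new constraints on the free fields. Two deformations are \emph{equivalent} if they are related by a local field redefinition $\phi\to\phi+O(g)$ and a recombination $\cE\to(1+O(g))\cE$ by total differential operators. These operations preserve consistency.

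Let $\cM$ be of type $B_n^-$, with components in $g\cA[[g]]$, and consider
\begin{equation}\label{normal}
\cE=\cD\phi-\cB\,\cM[\phi].
\end{equation}
This deformation is consistent. Indeed, suppose that $\sum b_\alpha\cE^\alpha=ga$, where the $\cE^\alpha$ are the components of $\cE$ and of its total derivatives. At $g=0$ the $b_\alpha$ give a relation among linear forms in a free graded commutative algebra. Such relations are generated by linear dependencies and by the trivial relations expressing graded commutativity.

By exactness of $K_\bullet$, the linear dependencies are the consequences of $\cD_1\cD=0$. They hold for the $\cE^\alpha$ too, since $\cD_1\cE=0$ by \eqref{noether}. The trivial relations also hold for the $\cE^\alpha$. After subtracting these exact relations, all $b_\alpha$ are divisible by $g$, and so $a\in I_g$.

Conversely, let $d\geq6$, so that $2\leq n-1<n<d$. Then
\begin{equation}\label{vanish}
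T_{n-1}(F\otimes\cA/I)=0 .
\end{equation}
In polynomial degree zero this follows from properties 2 and 3, in degree one from \eqref{one}, and in higher degrees from \eqref{two}. By \eqref{les}, every class in $\Ext^1_S(N,\cA/I)$ is therefore of the form $\cB m$ with $m$ a local function.

Suppose that a consistent deformation has been brought to the form
\[
\cE=\cD\phi-\cB\cM+g^k\rho,\qquad \cM=O(g).
\]
This is the case for $k=1$, with $\cM=0$. Then $g^k\cD_1\rho=\cD_1\cE$ lies in $I_g$. Consistency gives $\cD_1\rho_0\in I$, where $\rho_0=\rho|_{g=0}$. So $\rho_0$ defines a class in $\Ext^1_S(N,\cA/I)$, and
\[
\rho_0=\cD a-\cB m+\Theta\,\cD\phi
\]
for local functions $a$, $m$ and a total differential operator $\Theta$. Substitute $\phi\to\phi-g^ka$, multiply the equations by $1-g^k\Theta$, and replace $\cM$ by $\cM+g^km$. The remainder is now of order $g^{k+1}$. The successive transformations converge $g$-adically and bring $\cE$ to the form \eqref{normal}.

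If the $\cE_k$ have constant coefficients and are at least quadratic in the fields, the same argument runs with $W=\Sym^p(N)$, $p\geq2$, because \eqref{two} does not require the factor $\cO$. If they are also Lorentz covariant, then $a$, $m$ and $\Theta$ can be chosen covariant, by complete reducibility.

Finally, in polynomial degree $p\geq2$, \eqref{two} also gives $T_n(F\otimes W)=0$. The connecting map $T_0(N^\vee\otimes W)\to\Ext^1_S(N,W)$ is then injective as well as surjective. We arrive at the following result.

\begin{theorem}\label{th2}
Let $d\geq6$ be even. For any finite collection of singletons, every consistent formal deformation of the field equations is equivalent to
\[
\cD\phi=\cB\,\cM[\phi],\qquad\cM=O(g),
\]
and every equation of this form is consistent. For Poincar\'e invariant deformations that are at least quadratic in the fields, $\cM$ and the equivalence can be chosen Poincar\'e covariant. A first-order deformation of degree at least two is trivial if and only if $\psi\cdot\cM[\phi]$ is a total divergence modulo the free equations of $\phi$ and $\psi$.
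\end{theorem}

In particular, for $d\geq6$ no first-order interaction is obstructed, and the Noether identities $\cD_1\cE=0$ can always be kept undeformed.

The restriction on the dimension is sharp. For $d=4$, the group in \eqref{vanish} is $F\otimes T_1(\cA/I)$, which contains the nontrivial conserved currents. For instance, take a self-dual Maxwell field and two free scalars, and consider
\[
\partial^a\phi_{ab}=g\,(\varphi_1\partial_b\varphi_2-\varphi_2\partial_b\varphi_1),\qquad\Box\varphi_1=\Box\varphi_2=0 .
\]
This system is consistent, because its Noether identity only acquires terms proportional to the scalar equations. Its first-order class maps to a nontrivial current in \eqref{les}, so it is not equivalent to \eqref{normal}. In four dimensions, \eqref{les} still describes the nonlinear deformations at first order and places their obstructions in $F\otimes T_0(\cA/I)$. We do not classify those that extend to all orders.

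\end{document}
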